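\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Normal forms and uniform approximations for non-integrable and asymmetric bridge orbit bifurcations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive a uniform trace formula for bridge orbit bifurcations in smooth two-dimensional potential wells close to an $m_1:m_2$ resonance. The system need not be integrable and the bridge need not be symmetric. For every generic resonance of order at least four, the phase of the trace integral is exactly equivalent to a normal form with four parameters. The contribution to the density of states is then a combination of four diffraction integrals, to all orders in $\hbar$. The leading term is fixed by the actions and Gutzwiller amplitudes of the participating orbits. We prove that its error is of order $\hbar/E$ relative to these integrals, uniformly in the energy $E$ and the detuning, from the harmonic-oscillator limit through all bifurcations of the bridge.
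\end{abstract}

\section{Introduction}

Periodic orbit theory expresses the oscillating part of a quantum density of states through the periodic orbits of the classical system. Isolated orbits contribute with the amplitudes of Gutzwiller \cite{Gutz}, and resonant tori with those of Berry and Tabor \cite{BT}. Both amplitudes come from the stationary phase approximation. They fail when stationary points coalesce, as they do at a bifurcation or when a continuous symmetry is restored.

The remedy is to replace the phase of the trace integral by a normal form. This gives {\it local} uniform approximations \cite{OH,Creagh} and, once the amplitude is matched to all participating orbits, {\it global} ones. The latter are known for the generic bifurcations \cite{S96,SS97,SS98}, for bifurcations of codimension two \cite{Sch}, for pairs of pitchfork bifurcations \cite{KB}, for the breaking of U(1) symmetry \cite{TGU} and, in particular models, for the breaking of SU(2) symmetry \cite{BMT}.

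Arita and Brack \cite{AB} studied a scenario outside this list. Two isolated orbits, far apart in phase space, are joined by {\it bridge orbits} which emerge from the $n_+$-th repetition of one and merge into the $n_-$-th repetition of the other. They proposed normal forms on a sphere and derived a global uniform approximation for an integrable Hamiltonian. Three problems remained. No normal form was found for non-integrable bridges with $n_+\neq n_-$. No uniform approximation was obtained for any non-integrable bridge. Even in the integrable case, the parameters depended on the orbit data used to fix them, and there was no error estimate.

Bridge orbits have since been used to explain deformed shell structures in nuclei \cite{A12,A16}. The improved stationary phase method treats bifurcations together with symmetry restoration in integrable systems \cite{MA,MKA}. Rigorous results near a resonant equilibrium describe the eigenvalue clusters at energies which tend to zero with $\hbar$ \cite{CV}, and the trace at the critical energy itself \cite{Camus}. We know of no uniform approximation for a non-integrable bridge.

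In this paper we solve the three problems for smooth wells near a resonance, in a range of energies and detunings that does not depend on $\hbar$. The main result is the trace formula \eqref{UA} with the error bound \eqref{err}. The Hamiltonian is not replaced by an integrable truncation.

Several ideas are borrowed. Moser \cite{Moser} and Weinstein \cite{Wein} described the periodic orbits near a resonance as critical points of a circle-invariant function. Duistermaat \cite{D84} applied equivariant singularity theory to such functions and obtained polynomial normal forms for two degrees of freedom. Detailed bifurcation diagrams can be found in \cite{MP,HMP}, and we claim no novelty for the classical diagrams. The reduction of an oscillatory integral to finitely many standard ones follows \cite{D74}. What we add is a trace integral whose phase is exactly invariant, obtained from a real-time version of Feynman's path centroid \cite{FK}, and a reduction of this integral that remains uniform at the bottom of the well.

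Section \ref{sec:model} defines the systems. In section \ref{sec:nf} we derive the normal form. In section \ref{sec:ua} we derive the uniform approximation, determine its parameters and discuss its limits. Section \ref{sec:sum} gives a summary. Two technical steps are proved in the appendices.

\section{Bridge orbits in nearly resonant potential wells}\label{sec:model}

Let $m_1,m_2$ be coprime positive integers and $\bz=(x_1,x_2,p_1,p_2)$. The oscillator
\begin{equation}
H_0=\tfrac12(r_1+r_2),\qquad r_j=|z_j|^2,\qquad z_j=\sqrt{m_j}\,(x_j+ip_j),
\end{equation}
has the $2\pi$-periodic flow $R_t:z_j\mapsto e^{-im_jt}z_j$. We consider smooth Hamiltonians $H(\bz;\delta)$ which depend on detuning parameters $\delta$ and satisfy
\begin{equation}
H(\bz;\delta)=O(|\bz|^2),\qquad H(\bz;0)=H_0+O(|\bz|^3).
\end{equation}
We assume that $H$ has a positive lower bound outside each neighbourhood of the origin, and that it belongs to one of the usual symbol classes \cite{Robert,Zw}. Its Weyl quantization is $\hat H$. Schr\"odinger operators with a smooth confining potential are the main example.

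Let $H$ be invariant under a finite, possibly trivial, group of rotations $z_j\mapsto e^{i\theta_j}z_j$. Together with the $R_t$ these generate a group $G$ with $k$ connected components. Without symmetry $k=1$, and for a potential that is even in both coordinates $k=2$. The $G$-invariant polynomials are generated by $r_1$, $r_2$, $X$ and $Y$, where
\begin{equation}
X+iY=z_1^{k_1}\bar z_2^{\,k_2},\qquad k_1=km_2,\quad k_2=km_1 .
\end{equation}
Every smooth invariant function is a smooth function of these four \cite{Schwarz}. We call $d=k_1+k_2$ the order of the resonance and assume $d\ge4$. This admits all frequency ratios if $k=2$, and all except $1:1$ and $1:2$ if $k=1$.

Finitely many steps of Birkhoff's procedure, followed by a rotation which makes the resonant coefficient $\beta$ real, give
\begin{equation}\label{BNF}
H(\bz;0)=H_{\rm N}+O(|\bz|^{d+1}),\qquad H_{\rm N}=H_0+Q(r_1,r_2)+\beta X+Q_3(r_1,r_2).
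\end{equation}
Here $Q$ is a quadratic form and $Q_3$ contains only terms of degree three or more in $r_1,r_2$. Each step is the flow of a symmetric generator, which we cut off away from the origin and quantize to a unitary operator. By Egorov's theorem \cite{Zw}, the conjugated operator has the transformed Hamiltonian as its Weyl symbol, up to a series starting with $\hbar^2$. Such a series will affect only the higher-order amplitudes. We therefore take $H$ in the form \eqref{BNF}, keeping the remainder.

With the twist $\alpha=Q(1,-1)$, our genericity condition is
\begin{equation}\label{gen}
\beta\neq0,\qquad\text{and}\qquad
\begin{cases}\alpha\neq0, & d\ge5,\\ \alpha^2\neq(-1)^{k_2}\beta^2, & d=4.\end{cases}
\end{equation}
For a potential $V(x_1,x_2)$, the Taylor coefficient of $x_1^4$ enters $\alpha$ linearly with a nonzero factor, and that of $x_1^{k_1}x_2^{k_2}$ enters $\beta$ in the same way. Hence \eqref{gen} holds for an open dense set of potentials with the given frequencies and reflection symmetries.

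We also admit the {\it integrable case}, in which $H$ is invariant under a circle of rotations different from $R_t$. Rotationally symmetric wells, written in their circular modes, are of this type. Then $G$ is the whole torus, we put $d=4$ and assume only $\alpha\neq0$. Everything below holds with $X$ and $Y$ omitted, and with three basis functions instead of four.

Fix an integer $\ell\ge1$. The orbits with periods near $2\pi\ell$ contribute
\begin{equation}\label{dg}
\delta g_\ell(E)=\frac1{\pi\hbar}\Re\sum_n\chi(E_n)\int dt\,w(t)\,e^{i(E-E_n)t/\hbar}
\end{equation}
to the density of states, where $E_n$ are the eigenvalues of $\hat H$. The real functions $w$ and $\chi$ are smooth, have small fixed supports, and equal $1$ near $2\pi\ell$ and near $0$, respectively. These orbits are the repetitions $n_+=\ell m_1$ and $n_-=\ell m_2$ of the two normal modes, and the bridges between them. We write
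\begin{equation}
t=2\pi\ell+\tau,\qquad \nu=2(n_++n_-).
\end{equation}
All estimates will be uniform for
\begin{equation}\label{range}
\hbar\le E\le E_0,\qquad |\delta|\le\delta_0,
\end{equation}
where $E_0,\delta_0>0$ depend on $H$, $\ell$ and the cut-offs, but not on $\hbar$.

\section{Normal forms for the bridge bifurcations}\label{sec:nf}

\subsection{An invariant trace integral}

In appendix \ref{app:A} we show that
\begin{equation}\label{trace}
\delta g_\ell=\frac{2}{(2\pi\hbar)^3}\Re\, e^{-i\pi\nu/2}\int dt\,d^4\zeta\;A\,e^{i[Et+W(\zeta,t;\delta)]/\hbar}+O(\hbar^\infty).
\end{equation}
The variable $\zeta\in\mathbb R^4$ is the mean position of a closed path in the frame that moves with the oscillator. The integral has three properties.
\begin{itemize}
\item[(a)] $W$ is real, smooth and exactly $G$-invariant, and it vanishes at $\zeta=0$. For $\delta=0$,
\[ W=2\pi\ell H_0(\zeta)-tH_{\rm N}(\zeta)+O(|\zeta|^{d+1}). \]
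\item[(b)] $A\sim\sum_n\hbar^nA_n$ is smooth and invariant. Its support can be made as small as we like. $A_0$ is real and equals $1$ at $\tau=\zeta=\delta=0$.
\item[(c)] For $E>0$, the circles $\{R_s\zeta\}$ of stationary points correspond one-to-one to the periodic orbits of energy $E$ and period $t$. The stationary value is the action. The repetition number is $n_+$ if $z_2(\zeta)=0$, $n_-$ if $z_1(\zeta)=0$, and $\ell$ otherwise.
\end{itemize}
From now on $r_j$, $X$, $Y$ and $e=H_0$ are functions of $\zeta$. The {\it origin} is the point $\tau=\zeta=E=\delta=0$.

\subsection{Exact reduction of the phase}

Give $\tau,r_1,r_2$ the weight 1 and $X,Y$ the weight 2. Let $\mm$ be the ideal of smooth invariant functions that vanish at $\zeta=0$. Let $\mm_n$ be the ideal generated by the monomials in $\mm$ of weight at least $n$.

The remainder in (a) lies in $\mm_3$. Indeed, the coefficients of $r_j$, $r_ir_j$, $X$ and $Y$ in it are Taylor coefficients of degree at most $d$ in $\zeta$, so they vanish. Write $Q=-\alpha r_1r_2+e\Lambda$ with $\Lambda$ linear in $r_1,r_2$, and take $\tau+2\pi\ell\Lambda$ as the new $\tau$. Apart from the constant $2\pi\ell E$, the phase of \eqref{trace} becomes
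\begin{equation}\label{Phi}
\Phi=E\tau+\Phi_0+\rho,\qquad \Phi_0=-\tau e-a_0r_1r_2+b_0X,
\end{equation}
with $a_0=-2\pi\ell\alpha$ and $b_0=-2\pi\ell\beta$. Here $\rho\in\mm$, and $\rho\in\mm_3$ for $E=\delta=0$. We shall use the basis
\begin{equation}
(e_1,e_2,e_3,e_4)=(r_1,\;r_2,\;r_1r_2,\;X).
\end{equation}

Appendix \ref{app:B} proves two division properties. Let $\Phi$ be any function of the form \eqref{Phi} with parameters $\eta$, among them $E$. Suppose that $\rho\in\mm$, and that $E=0$ and $\rho\in\mm_3$ at $\eta=\eta_0$. Below, $\sv$ denotes a smooth $G$-equivariant vector field in $(\tau,\zeta)$ that vanishes at $\zeta=0$.
\begin{itemize}
\item[(D1)] At $\eta=\eta_0$, every $F\in\mm_3$ equals $\sv\Phi$, with $\sv$ vanishing to second order at $\tau=\zeta=0$. If $F$ and $\rho$ depend smoothly on a further parameter, so does $\sv$.
\item[(D2)] Every $F\in\mm$ can be written as $F=\sum_j\gamma_j(\eta)e_j+\sv\Phi$ with smooth $\gamma_j$. For functions given on a fixed neighbourhood, this holds on a smaller one that does not depend on $F$.
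\end{itemize}

To remove $\rho$, consider the family
\[
\Phi^{(s)}=E\tau+\Phi_0+\sum_j\mu_je_j+s\rho,\qquad 0\le s\le1,
\]
near some value $s_0$. By (D1), $\rho=\sv_0\Phi^{(s)}$ when $E=\delta=\mu=0$. The difference $\rho-\sv_0\Phi^{(s)}$ is therefore a combination of $E$, $\delta_i$ and $\mu_j$ with coefficients in $\mm$. Applying (D2) to these coefficients gives
\[
\rho=\sv\Phi^{(s)}+\sum_j\gamma_j(E,\delta,\mu,s)\,e_j ,
\]
with $\gamma_j=0$ and $\sv=\sv_0$ at $E=\delta=\mu=0$. Thus $\Phi^{(s)}$ is constant along the field $\partial_s-\sv-\sum_j\gamma_j\partial_{\mu_j}$. The flow of this field keeps the origin, with $\mu=0$, fixed. Its derivative with respect to $(\tau,\zeta)$ is the identity there. Finitely many such flows lead from $s=1$, $\mu=0$ to $s=0$, $\mu=\mu(E,\delta)$.

We have thus found a $G$-equivariant change of the variables $(t,\zeta)$, smooth in $(E,\delta)$ and with Jacobian $1$ at the origin, which turns the phase of \eqref{trace} {\it exactly} into
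\begin{equation}\label{NF}
\Phi_{\rm N}=t(E-e)+\sum_{j=1}^4\lambda_j(E,\delta)\,e_j .
\end{equation}
The $\lambda_j$ are smooth, and $\lambda(0,0)=(\pi\ell,\pi\ell,-a_0,b_0)$.

\subsection{Periodic orbits of the normal form}

On the shell $e=E$ we put
\begin{equation}
r_{1,2}=E(1\pm u),\qquad X+iY=E^{d/2}h(u)e^{i\varphi},\qquad h(u)=(1+u)^{k_1/2}(1-u)^{k_2/2},
\end{equation}
with $-1\le u\le1$. Then \eqref{NF} reads
\begin{align}
S(u,\varphi)&=f(u)+b\,h(u)\cos\varphi,\label{S}\\
f(u)&=\frac{1+u}2S_++\frac{1-u}2S_--a(1-u^2),\label{f}
\end{align}
where $S_+=2E\lambda_1$, $S_-=2E\lambda_2$, $a=-E^2\lambda_3$ and $b=E^{d/2}\lambda_4$. The periodic orbits are the stationary points of $S$. For $k_1=k_2=2$ this is the form proposed in \cite{AB} for symmetric bridges, with the angle doubled.

Suppose that $k_1,k_2\ge2$. The poles $u=\pm1$ are then always stationary. They are the normal modes, and their actions are $S_\pm$. The other stationary points are the bridges, each of which represents $k$ orbits related by symmetry. They have $\kappa=\cos\varphi=\pm1$ and
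\begin{equation}\label{bridge}
\epsilon=2au+\kappa b\,h'(u),\qquad \epsilon=\tfrac12(S_--S_+).
\end{equation}
A bridge reaches the pole $u=\pm1$ at $\epsilon=\pm2a+\kappa bh'(\pm1)$. Now $h'(1)\neq0$ only if $k_2=2$, and $h'(-1)\neq0$ only if $k_1=2$. An exponent 2 thus gives two separate pitchfork bifurcations, while a larger exponent gives a common end point.

For a potential with two reflections, the $(2,1)$ bridge has $(k_1,k_2)=(2,4)$. It has a common end on the doubly traversed mode and two pitchforks on the other mode. The $(3,2)$ bridge has $(k_1,k_2)=(4,6)$ and two common ends. These are the patterns found numerically in \cite{AB}.

We need one more consequence of (D2). At the stationary points $\sv\Phi_{\rm N}=0$, so every $F\in\mm$ agrees there with a combination of the $e_j$. A function in $\mm$ can take arbitrary values on finitely many $G$-orbits with $\zeta\neq0$. Hence there are at most four stationary points on the sphere. If there are four, the matrix of the values of the $e_j$ at them is nonsingular. Since $e_3$ and $e_4$ vanish at the poles, two bridges $\rB$ and $\rB'$ always satisfy
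\begin{equation}\label{det}
\det\begin{pmatrix}1-u_\rB^2&\kappa_\rB h(u_\rB)\\ 1-u_{\rB'}^2&\kappa_{\rB'}h(u_{\rB'})\end{pmatrix}\neq0 .
\end{equation}

\section{Uniform approximations for the density of states}\label{sec:ua}

\subsection{Reduction to four diffraction integrals}

We use the coordinates of \eqref{NF} and absorb the Jacobian into $A$, which preserves (b). For a smooth amplitude $B$ of compact support, put
\[
\cI[B]=\int dt\,d^4\zeta\,B\,e^{i\Phi_{\rm N}/\hbar},\qquad d^4\zeta=\frac{(2\pi)^2}{m_1m_2}\,e\,de\,d\omega .
\]
The normalized measure $d\omega$ on the directions of $\zeta$ projects to $du\,d\varphi/4\pi$. We call a term {\it negligible} if it is $O(\hbar E(\hbar/E)^n)$ for every $n$. Let $\chi_0$ be a product of cut-offs in $\tau$ and $e$, equal to $1$ near the origin and supported where (D2) holds. Three estimates are needed.

(i) $|\cI[B]|\le C\hbar E$, and the region $|e-E|\ge E/4$ is negligible. The phase is linear in $t$, so the $t$ integral is $O((1+|E-e|/\hbar)^{-n})$ for every $n$. Integrating this bound against $e\,de$ and using $E\ge\hbar$ gives both statements.

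(ii) $\cI[B]$ is negligible if $B$ vanishes wherever $\chi_0=1$. By (i) we may restrict $\varrho=e/E$ to $[\frac12,\frac32]$ with a smooth cut-off. For small $E_0$, the remaining support has $|\tau|\ge\tau_1>0$. There
\[
\partial_\varrho(\Phi_{\rm N}/E)=-\tau+O(E+|\delta|)
\]
is bounded away from zero, provided $E_0$ and $\delta_0$ are small. The higher $\varrho$ derivatives of $\Phi_{\rm N}/E$, and those of $B$, are bounded. Each integration by parts in $\varrho$ therefore gains a factor $\hbar/E$.

(iii) Up to $E$ times a negligible term,
\begin{equation}\label{K}
\cI[\chi_0e_j]=\frac{(2\pi)^3\hbar E}{m_1m_2}K_j,\qquad K_j=\frac1{4\pi}\int_{-1}^1\!du\int_0^{2\pi}\!d\varphi\;e_j\,e^{iS(u,\varphi)/\hbar}.
\end{equation}
To see this, restrict $\varrho$ as before. For all $|\tau|\ge\tau_1$ the $\zeta$ integral is $O(E^3(\hbar/E|\tau|)^n)$, so the cut-off in $\tau$ may be dropped. The $t$ integral then gives $2\pi\hbar$ times a delta function at $e=E$. The extra factor $E$ in the error comes from $|e_j|\le Ce$.

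Let $B$ be invariant. It need not belong to $\mm$, but $eB$ does. Since $\partial_t\Phi_{\rm N}=E-e$, property (D2) gives
\begin{equation}\label{split}
EB=B\,\partial_t\Phi_{\rm N}+eB=\sum_j\gamma_je_j+(B\partial_t+\sv)\Phi_{\rm N}.
\end{equation}
We multiply by $\chi_0e^{i\Phi_{\rm N}/\hbar}$ and integrate the last term by parts. Derivatives of $\chi_0$ are negligible by (ii), so
\begin{equation}\label{step}
\cI[\chi_0B]=\frac1E\sum_j\gamma_j\,\cI[\chi_0e_j]+\frac{i\hbar}E\,\cI[\chi_0B']+\text{negligible},
\qquad B'=\operatorname{div}(B\partial_t+\sv).
\end{equation}
The new amplitude $B'$ is again smooth in all variables and invariant, so the step can be repeated.

By (ii) we may replace $A$ by $\chi_0A$ in \eqref{trace}. We apply \eqref{step} repeatedly to each $A_n$, write $\hbar^n=E^n(\hbar/E)^n$, and bound the last remainder by (i). For every $n_0$ we obtain, uniformly in the range \eqref{range},
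\begin{equation}\label{all}
\delta g_\ell=\frac2{\hbar^2}\Re\,e^{-i\pi\nu/2}\sum_{n<n_0}\Big(\frac\hbar E\Big)^{n}\sum_{j=1}^4\gamma_{jn}(E,\delta)K_j
+O\Big(\frac E{\hbar^2}\Big(\frac\hbar E\Big)^{n_0}\Big).
\end{equation}
The coefficients $\gamma_{jn}$ are smooth down to $E=0$ and do not depend on $\hbar$. The $\gamma_{j0}$ are real.

Finally, take $B=A_0$ in (D2) for $eB$, at $\tau=E=\delta=0$. There $\sv\Phi_{\rm N}=O(|\zeta|^4)$. Comparing the terms quadratic in $\zeta$ shows that
\begin{equation}\label{gam}
\gamma_{10},\ \gamma_{20}=\frac1{2m_1m_2}+O(E+|\delta|).
\end{equation}

\subsection{Global uniform approximation}

On the shell, the leading amplitude $\Psi=\sum_j\gamma_{j0}e_j$ has the same form as the phase:
\begin{equation}
\Psi=c(u)+c_b\,h(u)\cos\varphi,\qquad c(u)=\frac{1+u}2c_++\frac{1-u}2c_-+c_a(1-u^2).
\end{equation}
By \eqref{gam}, $\Psi=(E/m_1m_2)[1+O(E+|\delta|)]$ is positive. The integral over $\varphi$ gives Bessel functions, and \eqref{all} yields the {\it global uniform approximation}
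\begin{equation}\label{UA}
\delta g_\ell=\frac1{\hbar^2}\Re\,e^{-i\pi\nu/2}\!\int_{-1}^1\!du\;e^{if(u)/\hbar}
\left[c(u)J_0\Big(\frac{bh(u)}\hbar\Big)+ic_b\,h(u)J_1\Big(\frac{bh(u)}\hbar\Big)\right]+\mathcal R .
\end{equation}
Under the assumptions of section \ref{sec:model}, for every $n$ and throughout \eqref{range},
\begin{equation}\label{err}
|\mathcal R|\le C_n\left[\frac\hbar E\cdot\frac1{\hbar^2}\sum_{j=1}^4|K_j|+\frac1\hbar\Big(\frac\hbar E\Big)^n\right].
\end{equation}
Equations \eqref{UA} and \eqref{err} are our main result. The first term of the bound is $\hbar/E$ times the size of the integrals that make up \eqref{UA}. The second is smaller than the Gutzwiller amplitudes by any power of $\hbar/E$. The constant $C_n$ does not depend on the distance to a bifurcation, nor on the action differences between the orbits.

We now express the eight parameters through the orbits, assuming $k_1,k_2\ge2$. If one exponent equals 1, \eqref{UA} and \eqref{err} still hold, but one normal mode is displaced from its pole and we do not give the matching conditions.

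{\it Actions.} The parameters $S_\pm$ are the actions of the normal modes. Each bridge gives one equation for $a$ and $b$,
\begin{equation}\label{SB}
S_\rB=f(u_\rB)+\kappa_\rB b\,h(u_\rB),
\end{equation}
where $u_\rB$ solves \eqref{bridge}. Suppose that two nondegenerate bridges exist. The Jacobian of their equations with respect to $(a,b)$ is the matrix in \eqref{det}, up to the sign of a column. The solution is therefore locally unique. Unless an exponent equals 3, one can say more.

For $k_1=k_2=2$ we have $S_\pm-S_\rB=(a-\kappa_\rB b)(1\mp u_\rB)^2$, and hence
\begin{equation}\label{ab}
a-\kappa_\rB b=\tfrac14\sgn(S_+-S_\rB)\left(\sqrt{|S_+-S_\rB|}+\sqrt{|S_--S_\rB|}\right)^2 .
\end{equation}

For $d\ge5$ and $k_1,k_2\neq3$, the function $h''$ is bounded and $|b/a|=O(E^{d/2-2})$ is small. Take $a>0$; otherwise exchange minima and maxima. Both functions $f+\kappa bh$ are strictly convex, and the bridge actions are their interior minima. Suppose that another pair $(a',b')$ gave the same two interior minima. Exchanging the pairs if necessary, let $a'\ge a$, and choose $\kappa$ with $\kappa(b'-b)\le0$. The corresponding function changes by
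\[
-(a'-a)(1-u^2)+\kappa(b'-b)h(u),
\]
which is negative for all $|u|<1$. Its minimum is then strictly lower, a contradiction. So $a$ and $b$ are unique. Exchanging the labels $\kappa$ of the bridges only reverses $b$ and $c_b$, which leaves \eqref{UA} unchanged.

{\it Amplitudes.} A nondegenerate orbit with full period $T$, repetition number $n$ and stability matrix $M$ has the Gutzwiller amplitude
\begin{equation}
\cA=\frac{T}{\pi\hbar n\sqrt{|2-\Tr M|}} .
\end{equation}
This is the leading stationary phase contribution of the orbit to the original trace integral \eqref{weyl} \cite{Gutz,Mein}. The steps from there to \eqref{UA} preserve that contribution. They are stationary phase in auxiliary variables, an average over $G$, a change of variables, and the subtraction in \eqref{split} of terms that vanish at the stationary points. We may therefore compare $\cA$ with the stationary phase value of
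\[
\frac1{2\pi\hbar^2}\int du\,d\varphi\,\Psi\, e^{iS/\hbar}.
\]

At a bridge, the Hessian of $S$ is diagonal with entries $2a+\kappa bh''$ and $-\kappa bh$. At a pole we use Cartesian coordinates with radius $\sqrt{2(1\mp u)}$ and angle $\varphi/k_2$ or $\varphi/k_1$, respectively. The Hessian determinant there is $f'(\pm1)^2-b^2h'(\pm1)^2$. Since $\Psi>0$, the comparison gives
\begin{align}
c_\pm&=\hbar\cA_\pm\,\big|f'(\pm1)^2-b^2h'(\pm1)^2\big|^{1/2},\label{cpm}\\
c(u_\rB)+\kappa_\rB c_b\,h(u_\rB)&=k\hbar\cA_\rB\,\big|b\,h(u_\rB)\,[2a+\kappa_\rB bh''(u_\rB)]\big|^{1/2}.\label{cB}
\end{align}
By \eqref{det}, the two equations \eqref{cB} determine $c_a$ and $c_b$ uniquely. The signatures of the Hessians supply the Maslov indices.

Four actions thus fix the phase, and four amplitudes fix $\Psi$. The stabilities enter only through $\Psi$, because the transformation to \eqref{NF} is not canonical. Nothing in the phase has been truncated, so no freedom remains in the choice of orbit data.

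All eight parameters are smooth across the bifurcations. In particular, the right-hand sides of \eqref{cpm} and \eqref{cB} have finite limits there. Where fewer than two bridges are real, $a$, $b$, $c_a$ and $c_b$ must be obtained by continuation. If $H$ is real analytic, so are $W$ and $A_0$ near the origin. Section \ref{sec:nf} and the first division \eqref{split} can then be carried out with the Weierstrass preparation theorem in place of Malgrange's. The parameters are analytic for $E>0$, and their values in a region with two real bridges determine them everywhere. This corresponds to the usual use of ghost orbits \cite{SS97,KB}.

\subsection{Limiting cases}

For $E^2+E|\delta|\ll\hbar\ll E$ the phase is nearly constant, and \eqref{UA} reduces to
\begin{equation}
\delta g_\ell\simeq\frac{2E}{m_1m_2\hbar^2}\cos\Big(\frac{2\pi\ell E}\hbar-\frac\pi2\nu\Big).
\end{equation}
This is the contribution of the two-parameter orbit family of the rational oscillator. For $d\ge5$ and $E^{d/2}\ll\hbar\ll E^2$, the two bridges are not resolved and act as one torus. When $\hbar$ is comparable to $E^{d/2}$, stationary phase in $u$ gives the Bessel form of \cite{TGU}. For still smaller $\hbar$, away from the bifurcations, \eqref{cpm} and \eqref{cB} restore the Gutzwiller terms.

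In the integrable case $b=c_b=0$ and $f=S_\rB+a(u-u_\rB)^2$. The torus has the Berry--Tabor amplitude $\cA_\rB=c(u_\rB)\sqrt{\pi/(|a|\hbar^3)}$. Take $a>0$, write $c(u)=c(u_\rB)+(u-u_\rB)q(u)$ with $q$ linear, and integrate the second term by parts. The remaining integral carries the factor $\hbar c_a/a=O(\hbar)$ and lies within the bound \eqref{err}. With the Fresnel functions $\mathrm C$ and $\mathrm S$, and with
\[
\sigma_\pm=\sgn(1\mp u_\rB),\qquad x_\pm=\sqrt{2(S_\pm-S_\rB)/\pi\hbar},
\]
we obtain
\begin{align}
\delta g_\ell\simeq{}&\frac{\cA_\rB}{\sqrt2}\Re\Big\{e^{i(S_\rB/\hbar-\pi\nu/2)}\sum_\pm\sigma_\pm[\mathrm C(x_\pm)+i\,\mathrm S(x_\pm)]\Big\}\nonumber\\
&+\sum_\pm\sigma_\pm\Big(\cA_\pm-\frac{\cA_\rB}{\sqrt2\,\pi x_\pm}\Big)\cos\Big(\frac{S_\pm}\hbar-\frac\pi2(\nu+1)\Big).\label{int}
\end{align}
This is a two-ended version of the torus formula of \cite{KB}.

The global approximation of \cite{AB} has the same first line. Its two end-point terms, however, have opposite coefficients, which vanish when $T_+=T_-$. This is because its amplitude is linear in $u$, so that $c_a$ is missing. The omission matters at leading order.

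As an example take $m_1=m_2=1$ and $H=H_0-L^2$ near the origin, where $L=(r_1-r_2)/2$. The normal modes have $L=\pm L_*$, with $L_*-L_*^2=E$, and equal periods. Their stability angle differs from $2\pi\ell$ by $\Delta=8\pi\ell L_*/(1-2L_*)$. The torus at $L=0$ has $\cA_\rB=(2\ell\hbar^3)^{-1/2}$, and $S_\pm-S_\rB=2\pi\ell L_*^2$. Hence
\begin{equation}
\frac{\cA_\rB}{\sqrt2\,\pi x_\pm}=\frac1{4\pi\ell\hbar L_*},\qquad
\cA_\pm=\frac1{4\pi\ell\hbar L_*}\,\frac{\Delta/2}{\sin(\Delta/2)} .
\end{equation}
As $\hbar\to0$, the formula of \cite{AB} assigns the first of these amplitudes to the normal modes. Equation \eqref{int} gives the second, which is the correct one.

\section{Summary}\label{sec:sum}

We have derived a normal form and a global uniform approximation for the bridge bifurcations of smooth wells near a resonance. They apply to symmetric and asymmetric bridges, in integrable and non-integrable systems. The normal form \eqref{S} is exact, and four diffraction integrals describe the contribution to the density of states to all orders in $\hbar$. The leading term \eqref{UA} is determined by the periodic orbits. Its error bound \eqref{err} is uniform from the oscillator limit to the regime of isolated orbits.

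The proof holds for fixed $\ell$ and in a fixed neighbourhood of the resonant minimum, whose size we have not estimated. It does not cover the power-law potentials used in \cite{AB}, which have no smooth harmonic minimum. It also excludes resonances of order two or three, and the case $\alpha^2=\beta^2$ at $1:1$, in which one bridge collapses to a point. We have made no numerical comparison with quantum spectra. These cases, and the extension to axially symmetric wells in three dimensions, remain to be studied.

\appendix

\section{Derivation of the invariant trace integral}\label{app:A}

We have $e^{-2\pi i\ell\hat H_0/\hbar}=e^{-i\pi\nu/2}$. In the interaction picture, therefore, $e^{-it\hat H/\hbar}=e^{-i\pi\nu/2}\hat U$, where $\hat U$ is the propagator over $0\le\sigma\le1$ of
\begin{equation}
K(\sigma,\bz)=tH(R_{2\pi\ell\sigma}\bz)-2\pi\ell H_0(\bz).
\end{equation}
For small $\bz$, $\tau$ and $\delta$, the flow of $K$ is $C^1$-close to the identity. The same holds for $K+\xi\cdot\bz$ with small $\xi\in\mathbb R^4$. This Hamiltonian thus has a unique small trajectory $\gamma(\sigma)$ with a given midpoint $\bz=[\gamma(0)+\gamma(1)]/2$. Define
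\begin{equation}
\psi(\bz,t,\xi)=\oint_\gamma p\cdot dx-\int_0^1[K(\sigma,\gamma)+\xi\cdot\gamma]\,d\sigma,
\end{equation}
where the curve is closed by its chord. By Hamilton's principle, $\partial_\bz\psi$ is the chord rotated by the symplectic matrix, and $\partial_\xi\psi=-\int\gamma\,d\sigma$.

We use the standard WKB representation of a propagator \cite{Robert,Zw} in its Weyl form \cite{Ozorio}; the two are related by one nondegenerate stationary phase integration. It states that $\hat U\chi(\hat H)$ has the Weyl symbol $Be^{i\psi(\bz,t,0)/\hbar}$, up to a remainder that is $O(\hbar^\infty)$ in trace norm. The amplitude $B\sim\sum\hbar^nB_n$ is compactly supported and smooth in all parameters. Its leading term is $B_0=4\chi(H)|\det(1+\mathsf M)|^{-1/2}$, where $\mathsf M$ is the linearized flow. Thus
\begin{equation}\label{weyl}
\delta g_\ell=\frac2{(2\pi\hbar)^3}\Re\,e^{-i\pi\nu/2}\int dt\,d^4\bz\;w(t)B\,e^{i[Et+\psi(\bz,t,0)]/\hbar}+O(\hbar^\infty).
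\end{equation}

The phase of \eqref{weyl} is not invariant under $R_s$. Let $\chi_1$ be a narrow cut-off equal to $1$ near $\xi=0$, and insert the Fourier inversion formula
\[
e^{i\psi(\bz,t,0)/\hbar}=\frac1{(2\pi\hbar)^4}\int d^4\zeta\,d^4\xi\;\chi_1(\xi)\,e^{i[\psi(\bz,t,\xi)+\xi\cdot\zeta]/\hbar}.
\]
The $\xi$ integral has no stationary point unless $\zeta=\int\gamma\,d\sigma$, which is small. A narrow cut-off in $\zeta$ therefore costs only $O(\hbar^\infty)$.

For $\tau=\delta=0$ we have $\psi=-\xi\cdot\bz$ up to terms of third order. Hence $\psi+\xi\cdot\zeta$ has a unique small stationary point in $(\bz,\xi)$, which is nondegenerate. Its Hessian has signature $0$, and determinant $1$ at the origin. The stationary phase theorem with parameters now gives \eqref{trace}, with $W$ the stationary value and with $A_0=1$ at the origin.

Stationarity in $\bz$ means that $\gamma$ is closed, and stationarity in $\xi$ means that its mean is $\zeta$. So $\gamma$ is the unique small closed trajectory with mean $\zeta$ of any of the Hamiltonians $K+\xi\cdot\bz$, and
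\begin{equation}\label{W}
W=\oint_\gamma p\cdot dx-\int_0^1K(\sigma,\gamma)\,d\sigma .
\end{equation}
The function $K$ has period $1$ in $\sigma$ and satisfies $K(\sigma+s,\bz)=K(\sigma,R_{2\pi\ell s}\bz)$. The map $R_{2\pi\ell s}$ is orthogonal and symplectic. Therefore $R_{2\pi\ell s}\gamma(\sigma+s)$ is again such a trajectory, with source $R_{2\pi\ell s}\xi$, mean $R_{2\pi\ell s}\zeta$ and the same value of \eqref{W}. By uniqueness, $W$ is invariant under the oscillator flow. It is invariant under the symmetries of $H$ for the same reason. We may then replace $A$ by its average over $G$, which proves (b).

For $\zeta=0$ the trajectory is $\gamma=0$, so $W=0$. If $H$ is replaced by $H_{\rm N}$, then $K$ does not depend on $\sigma$, $\gamma$ is constant, and $W=2\pi\ell H_0-tH_{\rm N}$. Now multiply the remainder of \eqref{BNF} by a parameter running from $0$ to $1$. By stationarity, the derivative of $W$ with respect to this parameter is $-t$ times the mean of the remainder along the path. This is $O(|\zeta|^{d+1})$, because $\gamma=O(|\zeta|)$. This proves (a).

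Finally, put $\Gamma(\sigma)=R_{2\pi\ell\sigma}\gamma(\sigma)$. Then
\[
Et+W=\oint_\Gamma p\cdot dx+t\Big(E-\int_0^1H(\Gamma)\,d\sigma\Big),\qquad
\partial_\zeta W=\xi,\qquad \partial_tW=-\int_0^1H(\Gamma)\,d\sigma .
\]
The phase is stationary exactly when $\xi=0$ and $\Gamma$ has energy $E$. In that case $\Gamma$ is an orbit of $H$ with period $t$, and the phase is its action. Conversely, every such orbit of small energy arises in this way. By uniqueness, $\Gamma(\sigma+s)\equiv\Gamma(\sigma)$ if and only if $R_{2\pi\ell s}\zeta=\zeta$. This gives the repetition numbers and proves (c).

\section{Proof of the division properties}\label{app:B}

We work with germs of smooth invariant functions, and $\mathfrak M$ denotes their maximal ideal. Let $D_1$ and $D_2$ generate the dilations of $z_1$ and $z_2$, normalized by $D_jr_j=r_j$, so that $D_jX=\frac12k_jX$. Let $D_\varphi$ generate a rotation with $D_\varphi X=-Y$. Let $L_1$ and $L_2$ be the fields
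\[
\dot z_1=\bar z_1^{\,k_1-1}z_2^{k_2}\qquad\text{and}\qquad \dot z_2=z_1^{k_1}\bar z_2^{\,k_2-1}.
\]
They satisfy $L_ir_j=2X\delta_{ij}$, $L_jY=0$ and $L_jX=k_jr_1^{k_1}r_2^{k_2}/r_j$. All these fields are equivariant.

Let $\cV$ be the module generated by them and by $\mm\,\partial_\tau$. Then $\cV\Phi\subset\mm$. The fields $D_j$, $D_\varphi$ and $r_j\partial_\tau$ preserve the weight. The fields $L_j$, $X\partial_\tau$ and $Y\partial_\tau$ raise it, since $d\ge4$. Let $\cV_+$ be generated by the latter fields together with $\mathfrak M\cV$. Its elements vanish to second order at $\tau=\zeta=0$.

Take $\eta=\eta_0$, so that $\Phi=\Phi_0+\rho$ with $\rho\in\mm_3$. Modulo $\mm_3$,
\begin{equation}\label{w2}
r_j\partial_\tau\Phi\equiv-r_je,\qquad
D_j\Phi\equiv-\tfrac12\tau r_j-a_0r_1r_2+\tfrac12k_jb_0X,\qquad
D_\varphi\Phi\equiv-b_0Y .
\end{equation}
Since $b_0\neq0$, these relations reduce every monomial of weight 2 in $\mm$ to a combination of $r_1r_2$ and $X$. Hence
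\begin{equation}\label{low}
\mm=\operatorname{span}(e_1,\dots,e_4)+\cV\Phi+\mm_3 .
\end{equation}

Next we calculate in weight 3, modulo $\cV_+\Phi+\mm_4$. Multiples of \eqref{w2} remove the monomials containing $Y$ and express $\tau^2r_j$ through $\tau r_1r_2$ and $\tau X$. In the remaining monomials we may put $r_2=-r_1$, by \eqref{w2} and $X\partial_\tau\Phi\equiv-Xe$. Writing $r=r_1$, we are left with $r^3$, $rX$, $\tau r^2$ and $\tau X$. The following elements belong to $\cV_+\Phi$:
\begin{align*}
r_1(D_1+D_2)\Phi&\equiv2a_0r^3+\tfrac12d\,b_0\,rX,\\
(L_1-L_2)\Phi&\equiv4a_0\,rX+(-1)^{k_2}d\,b_0\,r^{d-1},\\
r_1D_1\Phi&\equiv-\tfrac12\tau r^2+a_0r^3+\tfrac12k_1b_0\,rX,\\
L_1\Phi&\equiv-\tau X+2a_0\,rX+(-1)^{k_2}k_1b_0\,r^{d-1}.
\end{align*}
For $d\ge5$ the term $r^{d-1}$ lies in $\mm_4$, and the first two relations have the determinant $8a_0^2$. For $d=4$ the determinant is $8[a_0^2-(-1)^{k_2}b_0^2]$. In both cases it is nonzero by \eqref{gen}, so $r^3\equiv rX\equiv0$. The last two relations then remove $\tau r^2$ and $\tau X$. Thus $\mm_3\subset\cV_+\Phi+\mm_4$. In the integrable case the first and third relations suffice.

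Every monomial of weight at least 4 in $\mm$ lies in $\mathfrak M\mm_3$, except possibly $X^2$, $XY$ and $Y^2$. Modulo $\mathfrak M\mm_3$, these three are nonzero multiples of $XD_1\Phi$, $XD_\varphi\Phi$ and $YD_\varphi\Phi$. Therefore
\[
\mm_3\subset\cV_+\Phi+\mathfrak M\mm_3 .
\]
Since $\mm_3$ is finitely generated, Nakayama's lemma gives $\mm_3\subset\cV_+\Phi$. The argument is unchanged if the germs depend on a further parameter. This proves (D1).

For (D2) we use the Malgrange preparation theorem in the following form \cite{GG}. Let $\mathcal M$ be a finitely generated module over the smooth germs in $(y,\eta)$. If finitely many elements span $\mathcal M/(\eta-\eta_0)\mathcal M$ over $\mathbb R$, then they generate $\mathcal M$ over the smooth germs in $\eta$. We take $y=(\tau,r_1,r_2,X,Y)$ and $\mathcal M=\mm/\cV\Phi$. By \eqref{low} and (D1), the $e_j$ satisfy the hypothesis. This gives (D2) for germs.

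It remains to show that one neighbourhood serves for all $F$. Apply the result to the finitely many functions $Y$ and $y_ie_j$. On a common neighbourhood, modulo $\cV\Phi$, the function $Y$ is a combination of the $e_j$, and
\[
y_ie_j\equiv\sum_lM^{(i)}_{jl}(\eta)\,e_l .
\]
The monic polynomials $P_i(y_i)=\det(y_i-M^{(i)}(\eta))$ therefore satisfy $P_ie_j\equiv0$.

Any $F\in\mm$ is congruent to $\sum_jF_j(y,\eta)e_j$, and we extend the $F_j$ to global smooth functions by a fixed cut-off. Mather's division theorem \cite{Mather} states that a smooth function can be divided globally by a monic polynomial in one variable with smooth coefficients. The quotient is smooth, and the remainder is a polynomial of lower degree with smooth coefficients. Dividing successively by the five $P_i$ replaces each $F_j$ by a polynomial in $y$. The relations for $y_ie_j$ then reduce $F$ to $\sum_j\gamma_j(\eta)e_j$, on a neighbourhood that does not depend on $F$.

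\end{document}
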